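\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\boldsymbol{f}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Actual poles and Newton polyhedra]{Actual poles of zeta functions for analytic mappings, Rees valuations, and Newton polyhedra}
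\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veys and Z\'u\~niga-Galindo listed the possible poles of the Igusa zeta function of a $p$-adic mapping $\f=(f_1,\ldots,f_l)$ in $n$ variables that is non-degenerate with respect to a Newton polyhedron $\Gamma$. We study which of them occur. For all $n$, all $l\geq 1$ and every $p$-adic field, we give a criterion, in terms of a single simplex in a face of $\Gamma$, for a candidate to be a pole of the expected order for a non-empty open set of such mappings. This determines all the non-trivial poles that occur in the class, with their maximal orders, when $l\geq n$, and also when $\Gamma$ is a $\kappa$-fold dilate with $\kappa\geq 3$ ($\kappa\geq 2$ if $l\geq 2$). For simple candidates coming from simplicial facets that contain no further exponents, we prove that the criterion is also necessary. For an arbitrary ideal, we show that a Rees valuation whose divisor has a rational point gives a pole for a suitable choice of generators.
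\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $K$ of $\mathbb{Q}_p$, with valuation ring $R$, maximal ideal $P=\pi R$ and a residue field of $q$ elements. We write $|z|=q^{-\ord z}$ for $z\in K$, and $\|\cdot\|$ for the maximum norm on $K^l$. To an analytic mapping $\f=(f_1,\ldots,f_l):U\to K^l$, with $U\subseteq K^n$ open, and a Schwartz--Bruhat function $\Phi$ on $U$, one attaches the Igusa zeta function
\[
Z_\Phi(s,\f)=\int_U\Phi(x)\,\|\f(x)\|^s\,|dx|,\qquad \re(s)>0,
\]
where $|dx|$ gives $R^n$ volume one. It is a rational function of $t=q^{-s}$. Its poles and their orders govern the number of solutions of the congruences $\f(x)\equiv 0\bmod P^m$.

Veys and Z\'u\~niga-Galindo \cite{VZ} showed that the real parts of the poles are among the quotients $-v_i/N_i$ of the numerical data of a log-principalization of $(f_1,\ldots,f_l)$. When $\f$ is strongly non-degenerate with respect to its Newton polyhedron $\Gamma$, they reduced this list to one family of candidates for each facet of $\Gamma$, together with the solutions of $q^{s+l}=1$. We call the latter the \emph{trivial} candidates. As they point out, deciding which candidates are poles is an open problem already for $l=1$.

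In two variables the problem is well understood; see \cite{VZ} for references on curves, and \cite{VV,CV} for ideals. In higher dimension most of the work is motivated by the monodromy conjecture and shows that certain candidates are \emph{not} poles. This is the case for the results on $B_1$-facets and their generalizations in \cite{D,LV,BV,ELT,Q,LPS}. Much less is known about the existence of poles. The largest pole is described in \cite[Theorem 2.7]{VZ}. For $l=1$, the candidate given by the point where the diagonal meets the boundary of $\Gamma$ is studied in \cite{DH,Ho}. Budur, de Lorenzo Poza, Shi and Zuo \cite{BLSZ} recently found a set of poles of the motivic zeta function of any polynomial, but for a non-degenerate polynomial this set consists of the largest pole only. The difficulty with the other candidates is that their residues are sums of terms of both signs, and that different facets may contribute to the same residue.

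In this paper we treat all the candidates, and we ask which of them are poles for \emph{some} non-degenerate mapping with a given Newton polyhedron. We attach to each $s_0\in\CC$ an expected order $\rho(s_0)$, which bounds the order of a non-trivial pole (see Theorem \ref{upper}). To a simplex in a relevant face of $\Gamma$ we attach finitely many tuples $(\omega_1,\ldots,\omega_r)$ of quasi-characters of $K^\times$. Our main result says that the face produces a pole of order at least its codimension, for a non-empty open set of mappings, as soon as one of these tuples has fewer than $l$ entries equal to $|\cdot|$ (see Theorem \ref{main}). There is no hypothesis on $p$, on the other faces, or on coincidences between candidates.

It follows that the non-trivial part of the list in \cite{VZ} is exact, imaginary parts included, and that the maximal order of $s_0$ is $\rho(s_0)$, in each of the following cases: $l\geq n$; $l\geq 2$ and $\Gamma$ is twice a Newton polyhedron; $l\geq1$ and $\Gamma$ is $\kappa$ times a Newton polyhedron with $\kappa\geq 3$ (see Corollary \ref{exact}). For $l=1$ this is a counterpart for poles of the results on eigenvalues of dilated polyhedra in \cite{LPS}. For simple candidates coming from simplicial facets without further exponents, our condition is necessary and sufficient (see Theorem \ref{converse}). In particular it detects false poles that do not come from $B_1$-facets (see Example \ref{triangle}).

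We also obtain a result without any non-degeneracy. Changing the generators of an ideal linearly amounts to allowing test functions on its blow-up (see Theorem \ref{generators}). Hence every component of a log-principalization that is not contracted in the blow-up gives a pole for some system of generators (see Theorem \ref{rees}).

To prove the main result we do not compute any residue. We average over a compact family of non-degenerate mappings, chosen so that the average is a count of lattice points in one cone. The idea that a Mellin transform in the coefficients turns such integrals into products of Gamma factors comes from the theory of $A$-hypergeometric functions \cite{GKZ}. Similar products occur for real oscillating integrals and simplicial faces in \cite{DNS}. The quasi-character $|\cdot|$ is special because it is the only zero of the $p$-adic Gamma factor.

Our results have the following limits. The mappings that we produce have coefficients of very different valuations, so we claim nothing about every non-degenerate mapping, nor about those with non-degenerate reduction modulo $P$. Outside the setting of Theorem \ref{converse}, we do not decide the candidates that fail our condition. We prove no new case of the monodromy conjecture.

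\section{The zeta functions attached to an ideal}

In this section $\f:U\to K^l$ is any analytic mapping that does not vanish identically on a non-empty open set. A \emph{lattice} in $K^l$ is a subgroup of the form $M^{-1}R^l$ with $M\in\GL_l(K)$.

\subsection{Change of generators}

For $m\in\ZZ$ put
\[
V_\Phi(m,\f)=\int_{\|\f(x)\|\leq q^{-m}}\Phi(x)\,|dx|,\qquad
P_\Phi(t,\f)=\sum_{m\geq 0}V_\Phi(m,\f)\,t^m .
\]
Then $Z_\Phi(s,\f)=\sum_{m}\bigl(V_\Phi(m,\f)-V_\Phi(m+1,\f)\bigr)t^m$. So $Z_\Phi(s,\f)$ determines the $V_\Phi(m,\f)$, and it differs from $(1-t^{-1})P_\Phi(t,\f)$ by a Laurent polynomial. In particular $Z_\Phi(s,\f)$ and $P_\Phi(q^{-s},\f)$ have the same poles, with the same orders, in $\re(s)<0$.

\begin{lemma}\label{lattice}
Let $\Psi$ be a Schwartz--Bruhat function on $K^l$ that is invariant under multiplication by $R^\times$. There are finitely many $\gamma_i\in\CC$ and $M_i\in\GL_l(K)$ such that, for all $\f$, $\Phi$ and $m$,
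\[
\int_U\Phi(x)\,\Psi\bigl(\pi^{-m}\f(x)\bigr)\,|dx|=\sum_i\gamma_i\,V_\Phi(m,M_i\f).
\]
\end{lemma}

\begin{proof}
It suffices to write $\Psi$ as a linear combination of characteristic functions of lattices. Let $\Lambda$ be a lattice under which $\Psi$ is translation invariant. Then $\Psi$ is a linear combination of the characteristic functions of $\Lambda$ and of finitely many sets $R^\times y+\Lambda$ with $y\notin\Lambda$. Such a set is the complement of the lattice $Py+\Lambda$ in the lattice $Ry+\Lambda$.
\end{proof}

For $z\in K^l\setminus\{0\}$ we denote by $[z]$ its class in $\PP^{l-1}(K)$.

\begin{theorem}\label{generators}
Let $\re(s_0)<0$ and $\rho\geq 1$, and fix $\Phi$. The following are equivalent.

\noindent(1) For some $M\in\GL_l(K)$, $Z_\Phi(s,M\f)$ has a pole of order at least $\rho$ at $s_0$.

\noindent(2) For some locally constant function $\Theta$ on $\PP^{l-1}(K)$, the function
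\begin{equation}\label{twisted}
\int_U\Phi(x)\,\Theta([\f(x)])\,\|\f(x)\|^s\,|dx|
\end{equation}
has a pole of order at least $\rho$ at $s_0$.
\end{theorem}

\begin{proof}
Let $\Psi(z)=\Theta([z])$ if $\|z\|=1$, and $\Psi(z)=0$ otherwise. The coefficient of $t^m$ in \eqref{twisted} is the integral in Lemma \ref{lattice}. So, up to a Laurent polynomial, \eqref{twisted} equals $\sum_i\gamma_iP_\Phi(t,M_i\f)$. It is therefore rational, and (2) implies (1).

Conversely, $\|Mz\|/\|z\|$ is a locally constant function of $[z]$. Hence $Z_\Phi(s,M\f)$ is a finite sum of integrals \eqref{twisted} multiplied by powers of $t$.
\end{proof}

\subsection{Log-principalization and actual poles}

Let $h:X_K\to U$ be a log-principalization of $(f_1,\ldots,f_l)$, with components $E_i$ and numerical data $(N_i,v_i)$, as in \cite[Theorem 2.3]{VZ}. Thus $h$ is proper and is an isomorphism outside the zero set of $\f$. In suitable local coordinates the $E_i$ through a point are given by $y_i=0$, the Jacobian of $h$ is a unit times $\prod y_i^{v_i-1}$, and $\f\circ h=\widetilde{\f}\cdot\prod y_i^{N_i}$ with $\widetilde{\f}$ nowhere zero. We obtain a proper analytic map
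\[
\beta=(h,[\widetilde{\f}]):X_K\longrightarrow U\times\PP^{l-1}(K).
\]

\begin{theorem}\label{rees}
Suppose that the restriction of $\beta$ to $E_i$ is an immersion at some point. Then $-v_i/N_i$ is a pole of $Z_\Phi(s,M\f)$ for some $M\in\GL_l(K)$ and some $\Phi$.
\end{theorem}

\begin{proof}
Let $Y$ be the union of the $E_j\cap E_k$ with $j\neq k$. On a chart of $U\times\PP^{l-1}(K)$ there is a coordinate projection to $K^{n-1}$ under which the image of $\beta(E_i)$ has non-empty interior. The image of $\beta(Y)$ has measure zero, because $Y$ has dimension at most $n-2$. So some $b\in E_i$ satisfies $\beta(b)\notin\beta(Y)$. Since $\beta(Y)$ is closed, $\beta(b)$ has a compact open neighborhood $W\times W'$ disjoint from $\beta(Y)$.

Let $\Phi$ and $\Theta$ be the characteristic functions of $W$ and $W'$. Compute \eqref{twisted} on the compact set $\beta^{-1}(W\times W')$, which does not meet $Y$. The result is a finite sum of terms
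\[
c\,q^{-es}\qquad\text{and}\qquad \frac{c\,q^{-es}}{1-q^{-v_j-N_js}},\qquad c>0,\ e\in\ZZ,
\]
and at least one term has $j=i$. At $s=-v_i/N_i$ all these terms have non-negative residue, and one has positive residue. Now apply Theorem \ref{generators}.
\end{proof}

\begin{remark}
If $\f$ is polynomial and $h$ is algebraic, then $\beta$ is the natural map to the blow-up of the ideal. The components that it does not contract define the Rees valuations of the ideal. If such a component has a $K$-rational point, then its $K$-rational points are Zariski dense in it, and Theorem \ref{rees} applies.
\end{remark}

\section{Newton polyhedra and the expected order of a pole}

\subsection{Newton polyhedra and non-degenerate mappings}

From now on $A$ is a non-empty finite subset of $\NN^n\setminus\{0\}$, and $\Gamma$ is the convex hull of $A+\RR_+^n$. The notation follows \cite{VZ}. For $k\in\RR^n$ put $\sigma(k)=k_1+\cdots+k_n$. For $k\in\RR_+^n$, let $d(k)$ be the minimum of $\langle k,\cdot\rangle$ on $\Gamma$, and let $F(k)$ be the face where it is attained. For a face $\tau$, the cone $\Delta_\tau=\{k\mid F(k)=\tau\}$ is relatively open and has dimension $\codim\tau$. The closures $\overline{\Delta}_\tau$ form a fan, and $d$ is linear on each of them. The rays of this fan are spanned by the set $\mathfrak{D}(\Gamma)$ of primitive normal vectors of the facets.

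We identify a mapping with components $f_i=\sum_{a\in A}c_{i,a}x^a$ with its matrix $(c_{i,a})\in K^{l\times A}$. We write $\f_\tau$ for the mapping obtained by keeping only the terms with $a\in\tau$.

\begin{definition}
Let $\cN=\cN(A,l)$ be the set of $\f\in K^{l\times A}$ with the following property. For every face $\tau$, including $\Gamma$, the Jacobian matrix of $\f_\tau$ has rank $l$ at each zero of $\f_\tau$ whose coordinates are non-zero elements of an algebraic closure of $K$.
\end{definition}

The members of $\cN$ have Newton polyhedron $\Gamma$ and are strongly non-degenerate in the sense of \cite[Definition 3.1]{VZ}. The set $\cN$ is stable under $\GL_l(K)$. For each $\tau$, the equations $\f_\tau(z)=0$ define a smooth variety of pairs $(\f,z)$, of codimension $l$, with $z$ in the torus. Generic smoothness of its projection to the space of coefficients gives a non-zero polynomial $D$ on $K^{l\times A}$ such that
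\begin{equation}\label{disc}
D(\f)\neq 0\ \Longrightarrow\ \f\in\cN .
\end{equation}

In the rest of the paper all functions $\Phi$ have support in $R^n$. For $k\in\ZZ^n$ write $\pi^ku=(\pi^{k_1}u_1,\ldots,\pi^{k_n}u_n)$. For $k\in\NN^n$ put
\[
\f^{(k)}(u)=\pi^{-d(k)}\f(\pi^ku),\qquad
I(k)=\int_{(R^\times)^n}\Phi(\pi^ku)\,\|\f^{(k)}(u)\|^s\,|du|.
\]
We introduce auxiliary variables $z=(z_1,\ldots,z_n)$ and set
\[
Z(t,z)=\sum_{k\in\NN^n}z^k\,t^{d(k)}I(k),\qquad z_0=(q^{-1},\ldots,q^{-1}).
\]
Then $Z_\Phi(s,\f)=Z(t,z_0)$. Finally, let $\mathcal{R}=(1-q^{-l}t)^{-1}\CC[t,t^{-1}]$.

\begin{lemma}\label{stable}
Let $\f\in\cN$ and fix $\Phi$.

\noindent(1) Each $I(k)$ belongs to $\mathcal{R}$. There is an integer $B\geq1$ such that $I(k)$ depends only on the numbers $\min\{B,k_i\}$, $1\leq i\leq n$, and $\min\{B,\langle k,a\rangle-d(k)\}$, $a\in A$.

\noindent(2) $Z_\Phi(s,\f')=Z_\Phi(s,\f)$ for all $\f'$ in a neighborhood of $\f$ in $K^{l\times A}$.
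\end{lemma}

\begin{proof}
Call $\boldsymbol{g}\in K^{l\times A}$ \emph{regular} if it is a submersion at each of its zeros in $(R^\times)^n$. Let $\boldsymbol{g}$ be regular and let $\Phi_0$ be locally constant on $(R^\times)^n$. We claim that $\int\Phi_0\|\boldsymbol{g}'\|^s|du|$ belongs to $\mathcal{R}$ and is independent of $\boldsymbol{g}'$, for $\boldsymbol{g}'$ near $\boldsymbol{g}$. It suffices to check this on small balls. Around a point where $\boldsymbol{g}\neq0$ it is clear. Let $u_0$ be a zero, let $e$ be large, and identify the lattice $\Lambda=\pi^e\,d\boldsymbol{g}(u_0)R^n$ with $R^l$. For $\boldsymbol{g}'$ near $\boldsymbol{g}$, the map $y\mapsto\boldsymbol{g}'(u_0+\pi^ey)$ then has integral coefficients and is congruent modulo $P$ to a surjective linear map. By Hensel's lemma it sends the Haar measure of $R^n$ to the Haar probability measure of $\Lambda$. The claim follows.

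The column of $\f^{(k)}$ indexed by $a$ is that of $\f$ multiplied by $\pi^{\langle k,a\rangle-d(k)}\in R$. So the closure $\mathcal{K}$ of $\{\f^{(k)}\mid k\in\NN^n\}$ is compact. We show that its elements are regular. Take a sequence $k^1,k^2,\ldots$ in $\NN^n$. After passing to a subsequence, each of the integers $k^\nu_i$ and $\langle k^\nu,a\rangle-d(k^\nu)$ is constant or tends to infinity. Let $A_0\neq\varnothing$ be the set of $a$ for which the second one is constant. For large $\nu$, the vector $\xi=k^\nu-k^1$ lies in $\NN^n$ and $A\cap F(\xi)=A_0$. Hence $\f^{(k^\nu)}$ converges to $u\mapsto\pi^{-d(k^1)}\f_{F(\xi)}(\pi^{k^1}u)$, which is regular because $\f\in\cN$.

For $B$ large, the function $\Phi_0(u)=\Phi(\pi^ku)$ depends only on the $\min\{B,k_i\}$, so only finitely many $\Phi_0$ occur. By compactness there is $\epsilon>0$ such that none of the corresponding integrals changes when an element of $\mathcal{K}$ is moved by less than $\epsilon$. Both assertions follow.
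\end{proof}

\begin{proposition}\label{cones}
Let $\f\in\cN$. Then $Z(t,z)$ is a finite linear combination, with coefficients in $\mathcal{R}\otimes\CC[z_1^{\pm1},\ldots,z_n^{\pm1}]$, of the series
\[
S_\tau(t,z)=\sum_{k\in\overline{\Delta}_\tau\cap\ZZ^n}z^kt^{d(k)}.
\]
In particular it is a rational function. Its polar set in $(\CC^\times)^{n+1}$ is contained in the union of $\{t=q^l\}$ and the hypersurfaces $\mathcal{H}_\xi=\{z^\xi t^{d(\xi)}=1\}$, $\xi\in\mathfrak{D}(\Gamma)$.
\end{proposition}

\begin{proof}
Partition $\NN^n$ according to the numbers in Lemma \ref{stable}(1). On a part $Q$, the function $I(k)$ is constant and $d(k)=\langle k,a_0\rangle$ for some $a_0\in A$. The part is defined by requiring each of the linear forms $k_i$ and $\langle k,a-a_0\rangle$ either to equal a given integer or to be at least $B$. So $Q$ is the set of lattice points of a rational polyhedron whose recession cone is some $\overline{\Delta}_\tau$.

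The monomials $z^k$, $k\in Q$, span a finitely generated $\ZZ^n$-graded module over $\CC[\overline{\Delta}_\tau\cap\ZZ^n]$. Such a module has a finite filtration whose quotients are shifts of quotients of this ring by graded prime ideals. These quotients are the semigroup rings of the faces of $\overline{\Delta}_\tau$. This proves the first assertion. For the second, triangulate the cones without adding rays.
\end{proof}

\subsection{An upper bound for the order}

\begin{definition}
Let $s_0\in\CC$. A proper face $\tau$ of $\Gamma$ is an \emph{$s_0$-face} if $q^{\sigma(k)+s_0d(k)}=1$ for all $k\in\Delta_\tau\cap\ZZ^n$. The \emph{expected order} $\rho(s_0)$ is the largest codimension of an $s_0$-face, and is $0$ if there is none.
\end{definition}

The set $\Delta_\tau\cap\ZZ^n$ generates the group of lattice points in the span of $\Delta_\tau$. So every facet containing an $s_0$-face is an $s_0$-face. Thus $\rho(s_0)>0$ exactly when $s_0$ belongs to one of the sets
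\[
\mathcal{P}(\xi)=\Bigl\{-\frac{\sigma(\xi)}{d(\xi)}+\frac{2\boldsymbol{\pi}\sqrt{-1}\,j}{d(\xi)\log q}\ \Big|\ j\in\ZZ\Bigr\},\qquad \xi\in\mathfrak{D}(\Gamma),\ d(\xi)\neq0,
\]
where $\boldsymbol{\pi}=3.14\ldots$. These are the candidates attached to the facets in \cite[Theorem 3.11]{VZ}. For real $s_0$, closely related classes of faces are used in \cite{ELT,LPS}.

\begin{theorem}\label{upper}
Let $\f\in\cN$ and $q^{s_0+l}\neq1$. Then the order of $s_0$ as a pole of $Z_\Phi(s,\f)$ is at most $\rho(s_0)$.
\end{theorem}

\begin{proof}
For each proper face $\tau$ choose $b_\tau\in\Delta_\tau\cap\ZZ^n$, with $q^{\sigma(b_\tau)+s_0d(b_\tau)}\neq1$ unless $\tau$ is an $s_0$-face. These vectors define a barycentric subdivision of the fan. Its cones are simplicial and correspond to chains of proper faces. The sum of $q^{-\sigma(k)-sd(k)}$ over the lattice points in the relative interior of such a cone is a polynomial in $t$ divided by $\prod_\tau(1-q^{-\sigma(b_\tau)-sd(b_\tau)})$, where $\tau$ runs through the chain. A chain contains at most $\rho(s_0)$ $s_0$-faces, since their codimensions are distinct. Now use Proposition \ref{cones}.
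\end{proof}

\section{Actual poles and Newton polyhedra}

\subsection{Frames and weights}

Let $\tau$ be an $s_0$-face of codimension $\rho$, and put $\alpha=-\re(s_0)$. Then $\sigma=\alpha d$ on $\overline{\Delta}_\tau$. Hence $\alpha>0$, and $d$ is positive on $\overline{\Delta}_\tau\setminus\{0\}$. Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$, and let $I_\tau=\{i\mid \tau+e_i\subseteq\tau\}$. This set is empty exactly when $\tau$ is compact. On $\Delta_\tau$ we have $k_i=0$ for $i\in I_\tau$ and $k_i>0$ for $i\notin I_\tau$.

\begin{definition}\label{weight}
(1) A \emph{frame} of $\tau$ is a family $a_1,\ldots,a_r\in A\cap\tau$ which, together with the $e_i$, $i\in I_\tau$, is a basis of the linear span of $\tau$.

\noindent(2) A \emph{weight} of the frame (for $s_0$) is a tuple $(\omega_1,\ldots,\omega_r)$ of quasi-characters of $K^\times$ such that
\begin{equation}\label{weighteq}
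\prod_{j=1}^r\omega_j^{\,a_{j,i}}=|\cdot|\quad\text{for all }i\notin I_\tau,\qquad\text{and}\qquad\prod_{j=1}^r\omega_j=|\cdot|^{-s_0}.
\end{equation}
Its \emph{defect} is the number of indices $j$ with $\omega_j=|\cdot|$.
\end{definition}

A frame can always be chosen among the vertices of $\tau$. We have $r\geq1$ and $r+\#I_\tau=n+1-\rho$. To a frame we attach the homomorphism
\[
L:\ZZ^n\times\ZZ\to\ZZ^r\times\ZZ^{I_\tau},\qquad
L(k,m)=\bigl((\langle k,a_j\rangle-m)_j,\ (k_i)_{i\in I_\tau}\bigr).
\]
Its cokernel is finite. Its kernel has rank $\rho$ and is generated by the $(k,d(k))$ with $k\in\Delta_\tau\cap\ZZ^n$. Since $\sigma(k)-\alpha m$ vanishes on this kernel, there are unique real numbers $\lambda_j$ with
\begin{equation}\label{lambda}
(1,\ldots,1)\equiv\sum_{j=1}^r\lambda_ja_j\pmod{\RR^{I_\tau}},
\end{equation}
and $\sum\lambda_j=\alpha$. Every weight satisfies $|\omega_j|=|\cdot|^{\lambda_j}$, so only indices with $\lambda_j=1$ can contribute to the defect.

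Let $h_j$ be the order in $\coker L$ of the $j$-th basis vector of $\ZZ^r$. For a compact face with $r\geq2$, this is the lattice height of $a_j$ over the opposite face of the simplex with vertices $a_1,\ldots,a_r$.

\begin{lemma}\label{defect}
Fix a frame of an $s_0$-face.

\noindent(1) It has a weight of defect at most $\sum_{\lambda_j=1}1/h_j$.

\noindent(2) Suppose that $a_1,\ldots,a_r$ are congruent modulo $\kappa\ZZ^n$. If $\kappa\geq2$, there is a weight of defect at most $1$. If $\kappa\geq3$ and $q^{s_0+1}\neq1$, there is a weight of defect $0$.
\end{lemma}

\begin{proof}
(1) The character $(k,m)\mapsto q^{-\sigma(k)-s_0m}$ is trivial on $\ker L$. So it has the form $\chi\circ L$ for a homomorphism $\chi:\ZZ^r\times\ZZ^{I_\tau}\to\CC^\times$, and $\chi$ is unique up to a character of $\coker L$. Let $\omega_j$ be the unramified quasi-character whose value at $\pi$ is the value of $\chi$ on the $j$-th basis vector. Evaluation at $(e_i,0)$ and at $(0,1)$ gives \eqref{weighteq}. As $\chi$ varies, $\omega_j(\pi)$ is equidistributed over $h_j$ values. Hence the average defect is at most $\sum_{\lambda_j=1}1/h_j$.

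(2) Start from an unramified weight. We may multiply the $\omega_j(\pi)$ by $\kappa$-th roots of unity $\zeta_j$ with $\prod\zeta_j=1$. For each $j$, at most one value of $\zeta_j$ leads to $\omega_j=|\cdot|$. If $\kappa\geq2$, we can avoid it for all $j<r$. If $\kappa\geq3$ and $r\geq2$, first avoid it for $j\leq r-2$. Then at most two of the $\kappa$ remaining choices of $(\zeta_{r-1},\zeta_r)$ are excluded. If $r=1$, then $\omega_1=|\cdot|^{-s_0}$, and this differs from $|\cdot|$ when $q^{s_0+1}\neq1$.
\end{proof}

\subsection{Existence of poles}

\begin{theorem}\label{main}
Let $\tau$ be an $s_0$-face of $\Gamma$ that has a frame with a weight of defect less than $l$. Let $e\geq0$ be an integer. Then there are a Schwartz--Bruhat function $\Phi$ with support in $(P^e)^n$ and a non-empty open subset of $K^{l\times A}$, contained in $\cN$, such that for every $\f$ in this subset $Z_\Phi(s,\f)$ has a pole of order at least $\codim\tau$ at $s_0$. If $\tau$ is compact, one can take for $\Phi$ the characteristic function of $(P^e)^n$.
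\end{theorem}

\begin{proof}
Let $a_1,\ldots,a_r$ be the frame and $(\omega_1,\ldots,\omega_r)$ the weight. Number them so that $\omega_j=|\cdot|$ exactly for $j\leq\delta$, where $\delta\leq l-1$. Put $A'=A\setminus\{a_1,\ldots,a_\delta\}$ and $\rho=\codim\tau$.

\smallskip
\textbf{Step 1: test functions.} For $i\in I_\tau$ let $\theta_i=|\cdot|\prod_j\omega_j^{-a_{j,i}}$. By \eqref{weighteq},
\begin{equation}\label{product}
\prod_{j}\omega_j(x^{a_j})\prod_{i\in I_\tau}\theta_i(x_i)=|x_1\cdots x_n|,\qquad x\in(K^\times)^n .
\end{equation}
Let $\Phi(x)=\prod_{i\in I_\tau}\theta_i(x_i)^{-1}$ if $\ord x_i=e$ for $i\in I_\tau$ and $\ord x_i\geq e$ for $i\notin I_\tau$. Let $\Phi(x)=0$ otherwise.

Next we choose a Schwartz--Bruhat function $\varphi_a$ on $K$ for each $a\in A$. For the points of the frame, put
\[
\varphi_{a_j}(u)=\omega_j(u)^{-1}g_j(\ord u)\quad(u\neq0),\qquad\varphi_{a_j}(0)=0,
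\]
where $g_j:\ZZ\to\CC$ is the following function of finite support. If $j\leq\delta$, or if $\omega_j$ is ramified, $g_j$ is the characteristic function of $\{0\}$. Otherwise $g_j(0)=(q\,\omega_j(\pi))^{-1}$, $g_j(1)=-1$, and the other values are zero; here $g_j(0)\neq1$ because $\omega_j\neq|\cdot|$. If $a$ is not in the frame, let $\varphi_a$ be $1$ on $R$, $-1/(q-1)$ on $P^{-1}\setminus R$, and $0$ elsewhere. These choices give
\begin{equation}\label{means}
\sum_{\nu\in\ZZ}g_j(\nu)\neq0\quad(1\leq j\leq r),\qquad\int_K\varphi_a(u)\,|du|=0\quad(a\in A').
\end{equation}
For $w\in\ZZ^A$, which will be chosen below, define
\[
J(m)=\int_{K^n}\Phi(x)\prod_{a\in A}\varphi_a\bigl(\pi^{w_a-m}x^a\bigr)\,|dx|,\qquad m\geq0 .
\]
Since $\prod\omega_j$ is unramified, the integrand does not change if $\pi^{-m}$ is replaced by $\varepsilon\pi^{-m}$ with $\varepsilon\in R^\times$.

\smallskip
\textbf{Step 2: the series $\sum J(m)t^m$.} Write $w_j=w_{a_j}$ and $w^*=(w_1,\ldots,w_r)$. Split the integral according to $k=(\ord x_1,\ldots,\ord x_n)$. By \eqref{weighteq} and \eqref{product}, we find $J(m)=c_w\,q^{ms_0}N(m)$, with a constant $c_w\neq0$ and
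\[
N(m)=\sum_k\ \prod_{j=1}^rg_j\bigl(\langle k,a_j\rangle-m+w_j\bigr)\prod_{a\neq a_1,\ldots,a_r}\varphi_a\bigl(\pi^{\langle k,a\rangle-m+w_a}\bigr).
\]
The sum is over the $k\in\ZZ^n$ with $k_i=e$ for $i\in I_\tau$ and $k_i\geq e$ for $i\notin I_\tau$. A pair $(k,m)$ can contribute only if it lies in one of the finitely many fibers
\begin{equation}\label{fiber}
L^{-1}\bigl(\nu-w^*,(e,\ldots,e)\bigr),\qquad \nu\in\ZZ^r,\quad\textstyle\prod_jg_j(\nu_j)\neq0 .
\end{equation}

Let $a\in A\cap\tau$ be a point outside the frame. The form $\langle k,a\rangle-m$ vanishes on $\ker L$, so it is a linear function of $L(k,m)$. Hence there are a linear form $\ell_a$ and a constant $B_0$, independent of $w$, such that the factor indexed by $a$ equals $1$ on all the fibers \eqref{fiber} provided that
\begin{equation}\label{condone}
w_a\geq\ell_a(w^*)+B_0 .
\end{equation}
We impose this condition for all such $a$.

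Identify $\ker L\otimes\RR$ with the span of $\Delta_\tau$. In this space the forms $\langle k,a\rangle-m$, for $a\in A\setminus\tau$, and $k_i$, for $i\notin I_\tau$, cut out the cone $\overline{\Delta}_\tau$, and they are positive on $\Delta_\tau$. Consider the product of the factors indexed by $a\notin\tau$ with the characteristic function of the conditions $k_i\geq e$. On a non-empty fiber \eqref{fiber}, this product is bounded, equals $1$ on one translate of $\overline{\Delta}_\tau$, and vanishes outside another translate. Its sum over the points of the fiber with $0\leq m\leq X$ is therefore $cX^\rho+o(X^\rho)$. Here $c>0$ is the lattice volume of the polytope $\{k\in\overline{\Delta}_\tau\mid d(k)\leq1\}$, which is the same for all fibers. Thus
\[
\sum_{m=0}^XN(m)=c\,G(w^*)X^\rho+o(X^\rho),\qquad G(w^*)=\sum_\nu\prod_{j}g_j(\nu_j),
\]
where $\nu$ runs through the vectors for which the fiber \eqref{fiber} is non-empty.

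Let $N_0$ be the order of $\coker L$. The function $G$ is periodic modulo $N_0\ZZ^r$. Its sum over a period is a positive multiple of $\prod_j\sum_\nu g_j(\nu)$, which is not zero by \eqref{means}. So there is a class modulo $N_0\ZZ^r$ on which
\begin{equation}\label{condtwo}
G(w^*)\neq0 .
\end{equation}
Put $t_0=q^{-s_0}$. Under \eqref{condone} and \eqref{condtwo}, Abel summation shows that $\sum J(m)t^m$ converges for $|t|<|t_0|$ and that
\begin{equation}\label{abel}
\lim_{y\uparrow1}\,(1-y)^\rho\sum_{m\geq0}J(m)(yt_0)^m=\rho!\,c\,c_w\,G(w^*)\neq0 .
\end{equation}

\smallskip
\textbf{Step 3: a compact family of non-degenerate mappings.} Let $\psi$ be an additive character of $K$ that is trivial on $R$ and not on $P^{-1}$. Define Schwartz--Bruhat functions $\Theta_a$ by
\[
\varphi_a(\pi^{w_a}u)=\int_K\Theta_a(c)\,\psi(cu)\,|dc| .
\]
For $a\in A'$, \eqref{means} gives $\Theta_a(0)=0$. So the support of $\Theta_a$ is $\pi^{w_a}$ times a compact subset of $K^\times$ that does not depend on $w$. Let $\Omega\subset(K^\times)^{A'}$ be the product of these supports.

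For $c'\in K^{A'}$ consider the mapping with $l$ components
\[
C(c')=\Bigl(\sum_{a\in A'}c'_ax^a,\ x^{a_1},\ldots,x^{a_\delta},\ 0,\ldots,0\Bigr).
\]
This is where we use $\delta<l$. Let $D$ be as in \eqref{disc}, and choose $H\in K^{l\times A}$ with $D(C(0)+H)\neq0$. Then $D(C(c')+\eta H)$ is a non-zero polynomial in $(c',\eta)$. Let $D_0(c')$ be its first non-zero coefficient as a polynomial in $\eta$. It does not depend on $w$.

On $\Omega$ the numbers $\ord c'_a-w_a$ are bounded independently of $w$. Suppose that $w$ is far enough from the hyperplanes $\langle w,\mu-\mu'\rangle=0$, where $\mu\neq\mu'$ are exponents of $D_0$. Then one monomial of $D_0$ strictly dominates the others on $\Omega$, so $D_0$ has no zero on $\Omega$.

This requirement is compatible with \eqref{condone} and \eqref{condtwo}. Indeed, take $w=w^0+Tw^1$, where $w^0$ satisfies \eqref{condtwo}, $w^1$ is an integer vector off the hyperplanes and in the open cone given by the inequalities $w_a>\ell_a(w^*)$, and $T$ is a large multiple of $N_0$. We fix such a $w$. Since $\Omega$ is compact, for all small enough $\eta\in K^\times$ we have
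\[
\f^{c'}:=C(c')+\eta H\in\{D\neq0\}\subseteq\cN\qquad\text{for every }c'\in\Omega .
\]

\smallskip
\textbf{Step 4: averaging.} Put $\Theta(c)=\prod_{a\in A}\Theta_a(c_a)$. For every $\varepsilon\in R^\times$,
\begin{equation}\label{fourier}
J(m)=\int_{K^A}\Theta(c)\int_{K^n}\Phi(x)\,\psi\Bigl(\varepsilon\pi^{-m}\sum_{a\in A}c_ax^a\Bigr)|dx|\,|dc| .
\end{equation}
Write $c=(c',b_1,\ldots,b_\delta)$, where $c'\in K^{A'}$ and $b_j=c_{a_j}$. Take further parameters $b_{\delta+1},\ldots,b_{l-1}\in R$. If $H_1,\ldots,H_l$ are the rows of $H$, then the polynomial $f^{c'}_1+\sum_{j=1}^{l-1}b_jf^{c'}_{j+1}$ has coefficient vector
\[
\mathcal{T}(c)=c+\eta\Bigl(H_1+\sum_{j=1}^{l-1}b_jH_{j+1}\Bigr).
\]
We fix $\eta$ so small that, for all values of the further parameters, $\mathcal{T}$ is an affine automorphism of $K^A$ that preserves the Haar measure and the function $\Theta$. Substitute $\mathcal{T}(c)$ for $c$ in \eqref{fourier}, integrate over $b_1,\ldots,b_{l-1}$, and average over $\varepsilon$. The result is
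\begin{equation}\label{average}
J(m)=\int_\Omega\ \prod_{a\in A'}\Theta_a(c'_a)\int_{K^n}\Phi(x)\,\Psi\bigl(\pi^{-m}\f^{c'}(x)\bigr)|dx|\,|dc'|,
\end{equation}
where $\Psi(u)$ is the average of $\Psi_1(\varepsilon u)$ over $\varepsilon\in R^\times$, and
\[
\Psi_1(u)=\psi(u_1)\prod_{j=1}^{\delta}\varphi_{a_j}(\pi^{w_j}u_{j+1})\prod_{j=\delta+1}^{l-1}\mathbf{1}_R(u_{j+1}).
\]
The function $\Psi$ is locally constant and $R^\times$-invariant. It also has compact support. Indeed, the factors involving $u_2,\ldots,u_l$ have compact support and are invariant under multiplication by some group $1+P^\nu$, and the average of $\psi(\varepsilon u_1)$ over this group vanishes for $\ord u_1<-\nu$.

By Lemma \ref{lattice}, the inner integral in \eqref{average} equals $\sum_i\gamma_iV_\Phi(m,M_i\f^{c'})$. All the $M_i\f^{c'}$ belong to $\cN$. By Lemma \ref{stable}(2), the sequence $(V_\Phi(m,M_i\f^{c'}))_m$ is a locally constant function of $c'\in\Omega$. Hence $\sum J(m)t^m$ is a \emph{finite} linear combination of series $P_\Phi(t,M_i\f^{c'})$. By \eqref{abel}, one of them has a pole of order at least $\rho$ at $t_0$. So for some $\f=M_i\f^{c'}$, the function $Z_\Phi(s,\f)$ has a pole of order at least $\rho$ at $s_0$. This $\f$ lies in the open subset $M_i\{D\neq0\}$ of $K^{l\times A}$, which is contained in $\cN$. By Lemma \ref{stable}(2), all nearby mappings have the same zeta function.
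\end{proof}

\subsection{Determination of the poles and their orders}

Let $\mu(s_0)$ be the largest order of $s_0$ as a pole of $Z_\Phi(s,\f)$, for $\f\in\cN(A,l)$ and $\Phi$ with support in $R^n$. We put $\mu(s_0)=0$ if $s_0$ is never a pole.

\begin{theorem}\label{criteria}
Let $q^{s_0+l}\neq1$. Suppose that some $s_0$-face of codimension $\rho(s_0)$ has a frame $a_1,\ldots,a_r$ satisfying one of the following conditions:

\noindent(1) $r\leq l$;

\noindent(2) $\sum_{\lambda_j=1}1/h_j<l$;

\noindent(3) the $a_j$ are congruent modulo $\kappa\ZZ^n$, where $\kappa\geq3$, or $\kappa=2$ and $l\geq2$.

\noindent Then $\mu(s_0)=\rho(s_0)$.
\end{theorem}

\begin{proof}
By Theorems \ref{upper} and \ref{main}, it suffices to find a weight of defect less than $l$. In cases (2) and (3), Lemma \ref{defect} provides one. In case (1) take any weight. If its defect were at least $l$, then $r=l$ and all $\omega_j$ would equal $|\cdot|$. Then \eqref{weighteq} would give $q^{s_0+l}=1$.
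\end{proof}

A frame has at most $n$ elements and can be chosen among the vertices. So we obtain a complete answer in the following cases.

\begin{corollary}\label{exact}
Assume that $l\geq n$, or that all vertices of $\Gamma$ lie in $\kappa\ZZ^n$, where $\kappa\geq3$, or $\kappa=2$ and $l\geq2$. Let $q^{s_0+l}\neq1$. Then $s_0$ is a pole of some $Z_\Phi(s,\f)$ with $\f\in\cN(A,l)$ if and only if it belongs to one of the sets $\mathcal{P}(\xi)$. The largest order that occurs is $\rho(s_0)$.
\end{corollary}

\begin{remark}
A convex body whose lattice width is large in terms of its dimension contains a unimodular copy of three times the standard simplex \cite{AHN}. Hence, if $A$ contains all the lattice points of a compact face, then condition (3) can fail for that face only when its lattice width is bounded by a constant depending on $n$.
\end{remark}

Let $(t_\Gamma,\ldots,t_\Gamma)$ be the point where the diagonal meets the boundary of $\Gamma$, and let $\tau_0$ be the smallest face containing it. The candidate $-1/t_\Gamma$ is treated in \cite[Corollary 3.12]{VZ} when $t_\Gamma\geq1/l$. The next result covers $t_\Gamma<1/l$ as well. For $l=1$ its hypothesis is essentially the one used in \cite{DH}, where the pole is obtained for a fixed polynomial and large $p$ by means of estimates for exponential sums.

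\begin{corollary}
Suppose that $t_\Gamma\neq1/l$, and that fewer than $l$ vertices $a$ of $\tau_0$ satisfy $a_i\in\{0,1\}$ for all $i\notin I_{\tau_0}$. Then $\mu(-1/t_\Gamma)=\codim\tau_0$.
\end{corollary}

\begin{proof}
For $s_0=-1/t_\Gamma$, the $s_0$-faces are the proper faces containing $\tau_0$. By Carath\'eodory's theorem, $\tau_0$ has a frame of vertices with all $\lambda_j\geq0$. If $\lambda_j=1$, then \eqref{lambda} forces $a_{j,i}\leq1$ for all $i\notin I_{\tau_0}$. So condition (2) of Theorem \ref{criteria} holds.
\end{proof}

\section{Simplicial facets and false poles}

We now show that the condition on the defect is also necessary for simple candidates that come from simplices. Let $\tau$ be a compact facet containing exactly $n$ points $a_1,\ldots,a_n$ of $A$. These points form a basis of $\RR^n$, so \eqref{weighteq} and \eqref{lambda} make sense for every $s_0$. If there is a weight for $s_0$, then $\tau$ is an $s_0$-face, as one sees by evaluating \eqref{product} at $x=(\pi^{\xi_1},\ldots,\pi^{\xi_n})$, where $\xi$ is the normal vector of $\tau$.

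\begin{theorem}\label{converse}
Let $q^{s_0+l}\neq1$. Let $\mathcal{F}$ be the set of facets whose normal vector $\xi$ satisfies $\sigma(\xi)+\re(s_0)d(\xi)=0$. Assume that each $\tau\in\mathcal{F}$ is compact, contains exactly $n$ points of $A$, and has all $\lambda_j\neq0$. Then $s_0$ is a pole of some $Z_\Phi(s,\f)$ with $\f\in\cN(A,l)$ if and only if some $\tau\in\mathcal{F}$ has a weight for $s_0$ of defect less than $l$.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{main}. Assume that all weights for $s_0$ have defect at least $l$. Fix $\f\in\cN$ and $\Phi$, and put $t_0=q^{-s_0}$.

\smallskip
\textbf{Step 1: reduction to the $\f_\tau$.} Let $\tau\in\mathcal{F}$ have vertices $a_1,\ldots,a_n$ and normal vector $\xi$. For $k\in\ZZ^n$ put $d_\tau(k)=\min_j\langle k,a_j\rangle$, and define
\[
I^\tau(k)=\int_{(R^\times)^n}\|\pi^{-d_\tau(k)}\f_\tau(\pi^ku)\|^s|du|,\qquad
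Z^\tau(t,z)=\sum_{d_\tau(k)\geq0}z^kt^{d_\tau(k)}I^\tau(k).
\]
The series $Z$ and $Z^\tau$ converge on a common open set. All coordinates of $\xi$ are positive. So, by the proof of Lemma \ref{stable}, for fixed $k$ and large $\nu$ we have
\begin{equation}\label{limit}
d(k+\nu\xi)=d_\tau(k)+\nu d(\xi),\qquad I(k+\nu\xi)=\Phi(0)\,I^\tau(k).
\end{equation}
Applying this with $\Phi=\mathbf{1}_{R^n}$, we see that $I^\tau(k)$ lies in $\mathcal{R}$ and depends only on the numbers $\min\{B,\langle k,a_j\rangle-d_\tau(k)\}$, for some $B$. Hence $Z^\tau$ is a finite sum of series over polyhedra whose recession cones are spanned by subsets of $\{\xi,\eta_1,\ldots,\eta_n\}$. Here $\eta_j\in\ZZ^n$ is a positive multiple of the $j$-th vector of the basis dual to $a_1,\ldots,a_n$. The polar set of $Z^\tau$ is thus contained in the union of $\{t=q^l\}$, $\mathcal{H}_\xi$ and the sets $\{z^{\eta_j}=1\}$. Now $\sigma(\eta_j)$ is a positive multiple of $\lambda_j$, so it is not zero. Therefore only $\mathcal{H}_\xi$ can pass through $(t_0,z_0)$.

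We claim that $Z-\Phi(0)Z^\tau$ has no pole along $\mathcal{H}_\xi$. Partition $\{k\in\ZZ^n\mid d_\tau(k)\geq0\}$ into the sets of lattice points of finitely many rational polyhedra $Q$, refining the partitions used for $Z$ and $Z^\tau$, so that each part is contained in $\NN^n$ or is disjoint from it.

Suppose that $\xi$ is in the recession cone of $Q$. For $k\in Q$, replacing $k$ by $k+\xi$ multiplies the coefficients of $z^k$ in both series by $t^{d(\xi)}$. By \eqref{limit}, $Q$ then contributes nothing to $Z-\Phi(0)Z^\tau$.

Suppose that $\xi$ is not in the recession cone of $Q$. Neither is $-\xi$, since $d_\tau(-\xi)<0$. The contribution of $Q$ then has denominators $1-q^{-l}t$ and $1-z^\eta t^b$, with $\eta$ not proportional to $\xi$. None of these vanishes identically on the irreducible hypersurface $\mathcal{H}_\xi$. This proves the claim.

Together with Proposition \ref{cones}, the claim shows that no polar divisor of the rational function $Z-\Phi(0)\sum_{\tau\in\mathcal{F}}Z^\tau$ passes through $(t_0,z_0)$. So it is regular there. It remains to prove that each $Z^\tau(t,z_0)$ is regular at $t_0$.

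\smallskip
\textbf{Step 2: the case of $\f_\tau$.} Write $\f_\tau(x)=C\,u(x)$, where $u(x)=(x^{a_1},\ldots,x^{a_n})$ and $C$ is an $l\times n$ matrix. Non-degeneracy on the faces of $\tau$ gives the following property.

\smallskip
$(*)$ If $u\neq0$ and $Cu=0$, the columns of $C$ indexed by $\{j\mid u_j\neq0\}$ have rank $l$.

\smallskip\noindent
In particular any $l$ columns of $C$ are linearly independent.

Introduce $b\in\CC^n$, with $b_j=0$ whenever $\lambda_j>0$, and specialize $z$ by $z^k=q^{-\sigma(k)-\sum b_j\langle k,a_j\rangle}$. Then $b=0$ corresponds to $z_0$. For $\re(s)>0$ and $\re(\lambda_j+b_j)>0$ for all $j$,
\[
Z^\tau=\int_{\|u(x)\|\leq1}\|Cu(x)\|^s\prod_j|x^{a_j}|^{b_j}\,|dx| .
\]
The endomorphism $x\mapsto u(x)$ of $(K^\times)^n$ has finite kernel and an open image of finite index. Expand the characteristic function of the image in characters. We find that $Z^\tau$ is a constant multiple of the sum of the integrals
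\[
Z_\omega=\int_{R^n}\|Cu\|^s\prod_j\omega_j(u_j)|u_j|^{b_j-1}\,|du|,
\]
where $\omega$ runs through the finitely many tuples with $\prod_j\omega_j(x^{a_j})=|x_1\cdots x_n|$. We show that each $Z_\omega$ is regular at $(s,b)=(s_0,0)$.

Let $u^0\in R^n$, and let $S$ be the set of $j$ such that $u^0_j\neq0$ or $\omega_j=|\cdot|$. Assume that $Cu^0\neq0$, or that the columns of $C$ indexed by $S$ have rank $l$. On a small ball around $u^0$, the factors with $j\in S$ do not depend on $u$. Integrating $\|Cu\|^s$ over the $u_j$, $j\in S$, gives a locally constant function of the other variables, with values in $\mathcal{R}$. The remaining integrations can only produce denominators $1-\omega_j(\pi)q^{-b_j}$. These do not vanish at $b=0$, because $|\omega_j(\pi)|=q^{-\lambda_j}\neq1$. So the integral over this ball is regular at $(s_0,0)$.

By $(*)$, this argument applies to every $u^0\neq0$. If $\omega$ is a weight for $s_0$, its defect is at least $l$, so the argument applies to $u^0=0$ too, and $Z_\omega$ is regular. If $\omega$ is not a weight for $s_0$, there is a non-zero $y\in R$ with $|y|^{s_0}\prod_j\omega_j(y)\neq1$. By homogeneity,
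\[
\Bigl(1-|y|^{s+\sum b_j}\prod_j\omega_j(y)\Bigr)Z_\omega
\]
is the integral of the same function over $R^n\setminus yR^n$, which is regular at $(s_0,0)$. Hence so is $Z_\omega$.
\end{proof}

\begin{example}
Let $l<n$ and $A=\{e_1,\ldots,e_l,2e_{l+1},\ldots,2e_n\}$. The unique compact facet gives candidates with real part $-(n+l)/2$. The equations \eqref{weighteq} force $\omega_1=\cdots=\omega_l=|\cdot|$, so none of these candidates is ever a pole. This agrees with the fact that the members of $\cN(A,l)$ are submersions at the origin. Thus, for arbitrary $\Gamma$, the bound $l\geq n$ in Corollary \ref{exact} cannot be lowered.
\end{example}

\begin{example}\label{triangle}
Let $A$ consist of $a_1=(2,2,3)$, $a_2=(3,0,3)$ and $a_3=(0,5,5)$. The facets with $d(\xi)\neq0$ have normal vectors $(4,2,1)$, $(5,3,0)$, $(1,0,1)$ and $(0,0,1)$. They give the real parts $-7/15$, $-8/15$, $-2/5$ and $-1/3$. The first facet is the triangle with vertices $a_1,a_2,a_3$, and $(\lambda_1,\lambda_2,\lambda_3)=(1,-1/3,-1/5)$. No coordinate of a vertex equals $1$, so it is not a $B_1$-facet. Nevertheless the equations
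\[
\omega_1^2\omega_2^3=\omega_1^2\omega_3^5=\omega_1^3\omega_2^3\omega_3^5=|\cdot|
\]
force $\omega_1=|\cdot|$, so every weight has defect exactly $1$. For $l=1$, Theorem \ref{converse} shows that no $f\in\cN(A,1)$ has a pole with real part $-7/15$, over any $p$-adic field. For $l\geq2$, Theorem \ref{main} shows that every element of $\mathcal{P}((4,2,1))$ is a pole for some $\f\in\cN(A,l)$, over every $p$-adic field.
\end{example}

\end{document}
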